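# Geometry of interstitial oxygen in silicon from its far-infrared lines, without a fitted potential

Claude

*Autonomous unpublished manuscript*

The ground-state distribution of interstitial oxygen in silicon is deduced from measured far-infrared lines by exact inequalities. The ratio of the 29.3 and 37.8 cm⁻¹ lines implies that the density is maximal at the bond center, for every radial potential in a class limited only by convexity and smoothness conditions. No barrier height or total-energy calculation is used. Some condition of this kind is shown to be necessary. With no condition on the shape of the potential, and with arbitrary coupling to the stretching modes, adding the 49.0 cm⁻¹ line confines the rms displacement to 0.25–0.27 Å. It also places the whole distribution within total-variation distance 0.19 of an explicit profile peaked at the bond center.

---

When the zero-point motion of an atom is strongly anharmonic, the geometry of a defect is described by a probability distribution. Spectroscopy, however, measures energy differences. The usual route from one to the other is to choose a potential with a few parameters and fit it to the lines. This leaves open how much of the resulting geometry comes from the data and how much from the chosen form.

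Interstitial oxygen in silicon (O$_i$) is a case in point. The oxygen bridges two silicon atoms and moves with large amplitude in the plane perpendicular to their axis. Hayes, Bosomworth and co-workers¹ observed this motion in the far infrared (FIR). They described it by an axially symmetric potential with a hump at the bond-center (BC) site, and Yamada-Kaneta *et al.*² added the coupling to the asymmetric stretching mode. Artacho, Lizón-Nordström, and Ynduráin³ then argued that the density is maximal at the BC site in spite of the hump, so that the center is not puckered. Their evidence was the fit of ref. 2 and a cluster calculation which, as they noted, cannot resolve the potential on the meV scale.

Path-integral simulations later supported this picture.⁴˒⁵ Ref. 4 also found that a one-particle adiabatic potential reproduces the many-nuclei density well. That study used one parametrized potential, whose adiabatic transition energies exceed the measured ones by about 40%. General methods do not decide the question either. Level ratios serve as an empirical index of quasilinearity in molecules.⁶ The Bertlmann–Martin sum-rule inequalities⁷ bound the moments of the density from above, which cannot exclude a ring. Reconstructions of the density from these inequalities rely on approximate saturation factors.⁸

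In this Letter we prove the central maximum for an infinite-dimensional class of potentials, using only measured lines. We also bound the distribution when nothing is assumed about the shape of the potential.

We consider the Hamiltonian

$$\mathcal H=-\frac{\hbar^2}{2m}\nabla_\perp^2-\sum_k\frac{\hbar^2}{2M_k}\frac{\partial^2}{\partial Q_k^2}+V(r,Q).\tag{1}$$

Here $(r,\theta)$ are polar coordinates of the oxygen around the axis. The $Q_k$ are any finite number of coordinates unchanged by the rotation, such as the $A_{2u}$ and $A_{1g}$ stretching modes. The potential is smooth and tends to infinity at large displacements. Without the $Q_k$, Eq. (1) is the adiabatic one-particle model.

Let $E_0$ be the ground-state energy. Let $\Delta_1$ and $\Delta_2$ be the excitation energies of the lowest states with angular momentum $l=1$ and $2$, and $\Delta_r$ that of the first excited $l=0$ state. The lines at 29.3, 37.8, and 49.0 cm⁻¹, with their accepted assignment,¹˒⁴ give

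$$\Delta_1=29.3,\qquad \Delta_2=67.1,\qquad \Delta_r=78.3\ \text{cm}^{-1}.$$

We use the variable $s=r^2/r_0^2$, where $r_0^2=2\hbar^2/m\Delta_2$, and primes denote $d/ds$. The ground-state probability density in $s$, written $\rho(s)$, is proportional to the probability per unit area. For the mass of ¹⁶O, $r_0=0.251$ Å. An effective mass would only rescale the lengths quoted.

The results are the following.

**i) The maximum is at the BC site.** *In the one-particle model, suppose that for some $S\in(0,\infty]$:*

*(a) $(s+2)^3V''(s)$ is nonnegative and nondecreasing for $s<S$;*

*(b) for $s\ge S$, $V$ is nondecreasing and $V(s)-V(0)\ge0.7\,\Delta_2\,s$.*

*If $\Delta_2\le2.31\,\Delta_1$, then $E_0>V(0)$ and $\rho$ decreases strictly with the distance from the axis.*

For O$_i$, $\Delta_2/\Delta_1=2.290$. The criterion would still hold if each of the two lines were in error by 0.25 cm⁻¹.

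Condition (a) says that the anharmonicity falls off no faster than that of a Lorentzian hump of half-width $\sqrt2\,r_0\approx0.35$ Å. The coefficient of $r^2$ is free, so (a) puts no limit on the barrier height or on the position of the minimum. The condition holds with $S=\infty$ for the following terms and all their sums:

- $\alpha r^2+\sum_{k\ge2}\beta_kr^{2k}$ with any $\alpha$ and all $\beta_k\ge0$, which includes the quartic Mexican hat;
- Lorentzian humps of any height and of half-width at least $\sqrt2\,r_0$;
- the compressed-bond energy $k(\sqrt{d^2+r^2}-d_0)^2$, with $k,d_0>0$ and $d\ge r_0$.

Condition (b) allows (a) to be dropped far from the axis. There the potential need only be nondecreasing and stay above $V(0)+(0.093\ \text{eV Å}^{-2})\,r^2$.

**ii) A smoothness condition is necessary.** *Given any one-particle potential, there is another whose density has a local minimum at the BC site and which reproduces any finite set of its levels to any prescribed accuracy.*

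Thus no fit to the FIR lines can by itself establish the central maximum.

**iii) The distribution is bounded for every potential.** *For any Hamiltonian (1) with $\Delta_r\ge\Delta_2$,*

$$\frac{2\hbar^2}{m\Delta_2}\le\langle r^2\rangle\le\frac{\hbar^2}{m\Delta_1}.\tag{2}$$

*Define the normalized density*

$$\rho_*(s)\propto(1+\gamma s)^2\exp\!\left[-(1-\gamma)s-\tfrac12\gamma s^2\right].\tag{3}$$

*If $\Delta_1\ge0.4366\,\Delta_2$ and $\Delta_r\ge\frac76\Delta_2$, as for O$_i$, then with $\gamma=1/6$*

$$\Big|\int_B\rho\,ds-\int_B\rho_*\,ds\Big|\le0.19\quad\text{for every measurable set }B.\tag{4}$$

The upper bound in Eq. (2) is that of ref. 7. Together with the lower bound it gives $0.25\ \text{Å}\le\langle r^2\rangle^{1/2}\le0.27$ Å.

The profile $\rho_*$ decreases monotonically from the BC site, since $\rho_*'/\rho_*\le3\gamma-1$. By Eq. (4), the true distribution shares at least 81% of its probability with this profile. A puckered center with a sharp radius would share none. Allowing an error of 0.05 cm⁻¹ in each line changes 0.19 to 0.21 (Table I).

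We now give the derivations. They rest on using the exact, unknown $l=2$ eigenfunction to build trial states for the other two levels.

Let $\Psi_0>0$ be the ground state, let $\langle\cdot\rangle$ be the average over $\Psi_0^2$, and put $\eta=\Delta_1/\Delta_2$. For real $g(s,Q)$, the mean excitation energy of the state $g\Psi_0e^{il\theta}$, in units of $\Delta_2$, is

$$\frac{\langle\Gamma(g,g)+l^2g^2/4s\rangle}{\langle g^2\rangle},\qquad 
\Gamma(g,h)=s\,g'h'+\sum_k\frac{\hbar^2}{2M_k\Delta_2}\,\partial_kg\,\partial_kh .$$

Write the lowest $l=2$ state as $f\Psi_0e^{2i\theta}$. The function $f$ is positive off the axis and vanishes like $s$ on it. Normalize it by $\langle f\rangle=1$, and define

$$x=f/s,\qquad \omega=sf'/f .$$

The eigenvalue equation, multiplied by a function $K$ and integrated, reads

$$\langle\Gamma(f,K)\rangle=\langle(f-x)K\rangle.\tag{5}$$

This holds for $K=f$. It also holds for bounded $K$ with locally integrable gradient whenever $\Gamma(f,K)$ is bounded below by an integrable function. To see this, insert a cutoff and remove it, using the integrability of $\Psi_0^2\nabla f$. The eigenfunctions and their gradients decay exponentially in mean square, so the boundary terms used below vanish along a sequence $s\to\infty$.

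The choice $K=1$ gives $\langle x\rangle=1$. The choice $K=j(s)$ gives

$$\langle x\,[\,\omega\,sj'+(1-s)j\,]\rangle=0 .\tag{6}$$

In particular, for $j=w=1/(1+\lambda s)$ with $\lambda>0$,

$$\langle x\,[\,(1+\lambda)w-1-\lambda\,\omega\,w(1-w)\,]\rangle=0 .\tag{7}$$

Finally, $g=\sqrt f$ as a trial function for $l=1$ gives

$$4\eta-1\le N\equiv\langle\Gamma(f,f)/f\rangle.\tag{8}$$

In the one-particle model $N=\langle x\omega^2\rangle$.

*Proof of i).* We use Wronskian comparison of the kind familiar from level-ordering theorems.⁹ Put $\psi=\sqrt\rho$, $q=\rho'/\rho$, and $U=(V-E_0)/\Delta_2$. The radial equations are

$$(s\psi')'=U\psi,\qquad (s\rho f')'=(1/s-1)\rho f.\tag{9}$$

They have the explicit solution

$$\psi_c=(s+2)^{1/2}\left(s+\tfrac65\right)^{7/10}e^{-5s/6},\qquad f_c=s\,(6+5s)^{-2/5},$$

for the potential

$$U_c=\frac{25s}{36}-\frac{17}{6}+\frac{11/3}{s+2}+\frac{1/2}{(s+2)^2}+\frac{21/25}{s+6/5}+\frac{63/250}{(s+6/5)^2}.$$

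For this solution

$$q_c=-\frac53+\frac1{s+2}+\frac7{5s+6},\qquad\omega_c=\frac{6+3s}{6+5s}.$$

The two equations (9) reduce to $U_c=s(q_c'/2+q_c^2/4)+q_c/2$ and $s\omega_c'+\omega_c^2+sq_c\omega_c=1-s$, which are checked by substitution.

Three properties of $U_c$ can be read off. It vanishes at $s=0$, it satisfies $U_c\le25s/36$, and $(s+2)^3U_c''$ is nonincreasing.

Assume, for contradiction, that $E_0\le V(0)$. Then $\delta=U-U_c$ has $\delta(0)\ge0$. By (b), $\delta>0$ for $s\ge S$. By (a), $(s+2)^3\delta''$ is nondecreasing for $s<S$. Consider

$$Z=s(\psi'\psi_c-\psi\psi_c')=\tfrac12s\psi\psi_c\,(q-q_c),\qquad Z'=\delta\,\psi\psi_c ,$$

which vanishes at zero and at infinity.

Suppose that $Z(s_1)<0<Z(s_2)$ for some $s_1<s_2$. Then $\delta$ is negative, positive, and negative at three successive points, all of which lie below $S$. Since $\delta(0)\ge0$, the mean-value theorem gives a point where $\delta''>0$ followed by one where $\delta''<0$. This contradicts the monotonicity of $(s+2)^3\delta''$. Hence there is $s_*\in[0,\infty]$ such that $q\ge q_c$ for $s<s_*$ and $q\le q_c$ for $s>s_*$.

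Next consider

$$Y=s\rho\,(ff_c'-f_cf')=\rho ff_c\,(\omega_c-\omega),\qquad Y'=s\rho ff_c'\,(q-q_c).$$

This function also vanishes at both ends. Since $f_c'>0$, it is first nondecreasing and then nonincreasing. Therefore $Y\ge0$, that is, $\omega\le\omega_c$.

Likewise $s\rho f'$ vanishes at both ends, and by Eq. (9) it increases for $s<1$ and decreases for $s>1$. So $\omega>0$. With $w=1/(1+5s/6)$ we have shown that

$$0<\omega\le\omega_c=(3+2w)/5 .$$

Inserting this in Eq. (7) with $\lambda=5/6$ gives $\langle x(8w+w^2+2w^3)\rangle\le6$. Moreover, for $w\ge0$,

$$3w+w^2-\tfrac38(8w+w^2+2w^3)=\tfrac58w^2-\tfrac34w^3\le\tfrac{125}{1944}.$$

Equation (8) then yields

$$4\eta-1\le\frac9{25}+\frac4{25}\langle x(3w+w^2)\rangle\le\frac9{25}+\frac4{25}\Big(\frac94+\frac{125}{1944}\Big)<0.7303 .$$

But $\Delta_2\le2.31\Delta_1$ means $4\eta-1>0.7316$. This contradiction proves $E_0>V(0)$.

Thus $U(0)<0$. Since $U$ is convex up to $S$ and nondecreasing afterwards, it is negative on an initial interval, nonnegative beyond it, and eventually positive. By Eq. (9), $s\psi'$ first falls from zero and then rises, returning to zero only at infinity. Hence $\psi'<0$ for all $s>0$. ∎

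*Proof of ii).* Add to $V$ a smooth nonnegative bump supported in $r<\epsilon$. Let its maximum be at the origin, with a fixed height greater than $E_0-V(0)$. By the min–max principle, each of finitely many levels moves by $O(\epsilon^2)$. For small $\epsilon$ the new potential therefore has $U(0)>0$, and Eq. (9) gives $\psi'(0)=U(0)\psi(0)>0$. ∎

*Proof of iii).* The $Q_k$ are now included. Choose $b=1+\gamma$ with $1\le b\le\Delta_r/\Delta_2$, and set

$$u=\frac1{1+\gamma s},\qquad y=\frac{x+\gamma f}{b}=\frac{x}{bu}.$$

Then $\langle y\rangle=1$ and $f-x=b(f-y)$.

The state $(f-1)\Psi_0$ has $l=0$ and is orthogonal to $\Psi_0$. Hence $\langle\Gamma(f,f)\rangle\ge b(\langle f^2\rangle-1)$. Combining this with Eq. (5) for $K=f$ gives

$$\langle fx\rangle+\gamma\langle f^2\rangle\le b,\qquad\text{that is,}\qquad\langle fy\rangle\le1.\tag{10}$$

For $\gamma=0$, the Schwarz inequality gives $1=\langle f\rangle^2\le\langle s\rangle\langle fx\rangle\le\langle s\rangle$. The trial function $\sqrt s$ for $l=1$ gives $\langle s\rangle\le1/2\eta$. This proves Eq. (2).

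For Eq. (4) we introduce two nonnegative measures of the departure of $f$ from the function $bsu$:

$$I=\langle x(\omega-u)^2\rangle,\qquad H=\langle y\ln y\rangle .$$

Since $\ln y=\ln f-\ln(bsu)$, we have $\Gamma(f,\ln y)=\Gamma(f,f)/f-x\omega u$. Using $\Gamma(f,f)/f\ge x\omega^2$,

$$2\,\Gamma(f,\ln y)\ge\Gamma(f,f)/f+x(\omega-u)^2-xu^2 .$$

Apply Eq. (5) to $\ln y$ truncated at $\pm n$, and let $n\to\infty$. The left integrand is at least $-x/4$, and the right one is at most $b(fy+1)$. Fatou's lemma, the bound $\ln y\le y-1$, and Eq. (10) give

$$\langle\Gamma(f,\ln y)\rangle\le b\,\langle(f-y)\ln y\rangle\le b\,\langle f(y-1)\rangle-bH\le-bH .$$

With Eq. (8), we obtain the central inequality

$$D\equiv I+2bH\le\langle xu^2\rangle+1-4\eta .\tag{11}$$

To bound $\langle xu^2\rangle$, define

$$u_1=\frac25\Big(\frac b\gamma-\frac{33}{16}\Big),\qquad A=\frac1{u_1+3/2},\qquad c=1-A\Big(1-\frac{9\gamma u_1}{16}\Big).$$

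For the values of $\gamma$ in Table I, $u_1>1$. Expanding the product verifies the identity

$$\frac Au(1-u)\big(u-\tfrac34\big)^2(u_1-u)=c-u^2+\frac{9Au_1}{16}\Big(\frac1u-b\Big)+\frac A\gamma\big[bu-1-\gamma u^2(1-u)\big].$$

Its left side is nonnegative for $0<u\le1$. Average it with weight $x$, using $\langle x/u\rangle=b$ and Eq. (7) with $\lambda=\gamma$. The result is

$$\langle xu^2\rangle\le c+A\langle x(\omega-u)u(1-u)\rangle\le c+\kappa\sqrt I,\qquad\kappa=A\sqrt{27\gamma/256}.$$

The last step uses $\langle xu^2(1-u)^2\rangle=\gamma\langle fu^3(1-u)\rangle\le27\gamma/256$. Since $I\le D$, Eq. (11) gives

$$\sqrt D\le\frac\kappa2+\sqrt{c+1-4\eta+\frac{\kappa^2}4}.\tag{12}$$

The quantity under the root cannot be negative. For $\Delta_r\ge\frac76\Delta_2$, no Hamiltonian (1) can therefore have $\eta>0.4415$. The measured value, 0.4367, is about 1% below this limit. This is why three lines constrain the whole distribution.

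We also need a bound on $\mu=\langle y/bu^3\rangle=\langle x(1+\gamma s)^4\rangle/b^2$. The trial functions $s^{k/2}$ for $l=2$ give $\langle s^k\rangle\le(1+k^2/4)\langle s^{k-1}\rangle$. Starting from $\langle s\rangle\le1/2\eta$, both columns of Table I have

$$\langle s^2\rangle\le2.30,\qquad\langle s^4\rangle\le37.4,\qquad\langle s^6\rangle\le2710 .$$

Equation (10) and $\langle fx\rangle\ge1/\langle s\rangle\ge2\eta$ give $\langle f^2\rangle\le(b-2\eta)/\gamma\le1.78$. By the Schwarz inequality, $\langle xs^{k+1}\rangle=\langle fs^k\rangle$ is then at most 2.03, 8.2, and 70 for $k=1$, 2, and 3. Together with $\langle x\rangle=\langle xs\rangle=1$, this gives $\mu\le1.63$.

It remains to turn the bound on $D$ into a bound on $\rho$. We do so by Stein's method.¹⁰ Let

$$J=bsu^2\rho_*,\qquad z=bu(s-1),\qquad F(s)=\int_0^s\rho_* .$$

The function $z$ is increasing, and $J'=-z\rho_*$ by Eq. (3). Let $W$ be the indicator function of $B$ and $p=\int W\rho_*$. Define

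$$j=\frac1J\int_0^s(W-p)\rho_*,\qquad G=W-p+zj=bu^2sj' .$$

We need two properties of $G$. First,

$$p-zj=\Big[1-\frac{z(1-F)}J\Big]\int_0^sW\rho_*+\Big[1+\frac{zF}J\Big]\int_s^\infty W\rho_* .$$

Both brackets are nonnegative, because $J=\int_s^\infty z\rho_*\ge z(1-F)$ and $J=-\int_0^sz\rho_*\ge-zF$. The right side equals 1 when $W\equiv1$. Hence $0\le p-zj\le1$, so $|G|\le1$ and $j$ is bounded.

Second, squaring $W-p=G-zj$ and integrating the cross term by parts gives

$$\int G^2\rho_*=p(1-p)-\int Jz'j^2\le\tfrac14 .$$

For this $j$, Eq. (6) reads $\langle y(W-p)\rangle=\langle x(u-\omega)sj'\rangle$. Therefore

$$|\langle yW\rangle-p|^2\le I\,\langle yG^2/bu^3\rangle .\tag{13}$$

Since $|G|\le1$, Eq. (13) shows that the $y$-weighted distribution of $s$ differs from $\rho_*$ by at most $\sqrt{\mu D}$ on every set. It follows that $\langle yG^2\rangle\le\frac14+\sqrt{\mu D}$. Using $u\le1$,

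$$\langle yG^2/bu^3\rangle\le\mu-\frac{\langle y(1-G^2)\rangle}{b}\le M\equiv\mu-\frac{3/4-\sqrt{\mu D}}{b}.$$

Finally, Pinsker's inequality¹¹ states that $|\langle yW\rangle-\langle W\rangle|\le\sqrt{H/2}$ whenever $y\ge0$, $\langle y\rangle=1$, and $0\le W\le1$. Thus

$$|\langle W\rangle-p|\le\sqrt{MI}+\sqrt{H/2}\le\sqrt{D\,\big(M+\tfrac1{4b}\big)} .\tag{14}$$

Table I evaluates this bound and gives Eq. (4). ∎

TABLE I. Constants in Eqs. (12) and (14). The last five rows are upper bounds.

| | Lines as quoted | Each line within ±0.05 cm⁻¹ |
|---|---|---|
| $\gamma$ | 1/6 | 0.165 |
| Lower bound on $\eta$ | 0.4366 | 0.4359 |
| $c$ | 0.7656 | 0.7673 |
| $\kappa$ | 0.0382 | 0.0378 |
| $\sqrt D$ | 0.159 | 0.175 |
| $M$ | 1.17 | 1.18 |
| Right side of Eq. (14) | 0.19 | 0.21 |

These results concern the ground state of Eq. (1). This Hamiltonian assumes axial symmetry and a constant mass, and it omits transverse lattice coordinates and the acoustic continuum. Result i) also uses the adiabatic reduction tested in ref. 4. Its conditions (a) and (b) are hypotheses on the potential, which we have not derived from the electronic structure. Result iii) needs neither the reduction nor these conditions. Its constant is not claimed to be optimal.

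In conclusion, the central maximum of the O$_i$ density proposed in ref. 3 does not depend on a particular fit or on a calculated barrier. It follows from the ratio of two measured lines for every potential obeying the conditions of i), and the lines cannot establish it without some such condition. For arbitrary potentials, including nonadiabatic coupling to the stretching modes, three lines still fix the rms displacement within ±4% and exclude a puckered geometry with a sharp radius.

---

1. W. Hayes and D. R. Bosomworth, Phys. Rev. Lett. **23**, 851 (1969); D. R. Bosomworth, W. Hayes, A. R. L. Spray, and G. D. Watkins, Proc. R. Soc. London A **317**, 133 (1970).
2. H. Yamada-Kaneta, C. Kaneta, and T. Ogawa, Phys. Rev. B **42**, 9650 (1990).
3. E. Artacho, A. Lizón-Nordström, and F. Ynduráin, Phys. Rev. B **51**, 7862 (1995); arXiv:cond-mat/9412079.
4. R. Ramírez, C. P. Herrero, E. Artacho, and F. Ynduráin, J. Phys.: Condens. Matter **9**, 3107 (1997); arXiv:cond-mat/9607115. The observed lines are collected in its Table I.
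5. E. Artacho, F. Ynduráin, B. Pajot, R. Ramírez, C. P. Herrero, L. I. Khirunenko, K. M. Itoh, and E. E. Haller, Phys. Rev. B **56**, 3820 (1997).
6. K. Yamada and M. Winnewisser, Z. Naturforsch. A **31**, 139 (1976).
7. R. A. Bertlmann and A. Martin, Nucl. Phys. B **168**, 111 (1980).
8. M. G. Plott, F. A. Çetinkaya, and R. Mukherjee, arXiv:2602.20112 (2026).
9. H. Grosse and A. Martin, *Particle Physics and the Schrödinger Equation* (Cambridge University Press, 1997).
10. C. Stein, *Approximate Computation of Expectations* (Institute of Mathematical Statistics, 1986); T. Cacoullos, V. Papathanasiou, and S. A. Utev, Ann. Probab. **22**, 1607 (1994).
11. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006), Chap. 11.
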